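\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\Spin}{Spin}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\begin{document}
\title[Vanishing ECH invariant and symplectic cobordisms]{Contact 3-manifolds with vanishing ECH invariant lie in infinitely many symplectic cobordism classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the method by which Cavallo and Matkovi\v c compute the hat contact invariant to show that a contact 3-manifold with vanishing ECH contact invariant need not be symplectically cobordant to an overtwisted one. In fact, such manifolds include an infinite chain of Brieskorn spheres which is strictly increasing under strong symplectic cobordism. The obstruction comes from connected sums: the invariant $c^+$ can be zero for $\xi$, and non-zero for the sum of $\xi$ with a Stein fillable structure.
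\end{abstract}

\maketitle

\section{Introduction}
In \cite{EH} Etnyre and Honda ordered contact 3-manifolds by symplectic cobordism, and proved that the overtwisted ones lie below all the others. Later Wendl \cite{W}, extending work of Gay \cite{Gay}, found that many tight manifolds fall to the bottom too once the cobordisms are allowed to be non-exact. We write $(Y_-,\xi_-)\preccurlyeq(Y_+,\xi_+)$ when there is a connected strong symplectic cobordism with concave end $Y_-$ and convex end $Y_+$. Our contact manifolds are closed, connected and cooriented, and Floer groups have coefficients in $\mathbb F=\Z/2\Z$. The next theorem collects the results about the bottom of this preorder which are relevant to us.

\begin{teo}[Etnyre-Honda, Wendl, Echeverria]\label{teo:old}
The following statements hold:
\begin{itemize}
\item if $\xi$ is overtwisted then $(Y,\xi)\preccurlyeq(Y',\xi')$ for every $(Y',\xi')$;
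\item if $\xi$ has planar torsion, for instance positive Giroux torsion, then $(Y,\xi)\preccurlyeq(Y',\xi')$ for some overtwisted $\xi'$;
\item if $(Y_-,\xi_-)\preccurlyeq(Y_+,\xi_+)$ and $c^+(\xi_+)=0$ then $c^+(\xi_-)=0$.
\end{itemize}
\end{teo}

The last item is proved in \cite{E} for the monopole invariant, and was announced by Hutchings for embedded contact homology (ECH). By \cite{T,CGH} these two invariants vanish exactly when the Heegaard Floer invariant $c^+$ does. In particular, $c^+$ is zero on the bottom class, and Wendl's work leaves open the converse: does every contact 3-manifold with vanishing ECH invariant admit a symplectic cobordism to an overtwisted one? We show that the answer is no, and that infinitely many classes occur. Let $N_1=2$ and $N_{i+1}=N_1\cdots N_i+1$, so that the sequence begins $2,3,7,43,1807$.

\begin{teo}\label{teo:main}
Each Brieskorn sphere $Y_k=\Sigma(N_1,\dots,N_{2k+2})$ with $k\geq1$ carries a tight contact structure $\xi_k$ such that $c^+(\xi_k)=0$. Furthermore:
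\begin{enumerate}
\item there is no strong symplectic cobordism from $(Y_k,\xi_k)$ to an overtwisted manifold;
\item if $k<l$ then there is a Stein cobordism from $(Y_k,\xi_k)$ to $(Y_l,\xi_l)$;
\item if $k<l$ then there is no strong symplectic cobordism from $(Y_l,\xi_l)$ to $(Y_k,\xi_k)$.
\end{enumerate}
\end{teo}

An infinite hierarchy of non-fillable manifolds is known for \emph{exact} cobordisms, by Latschev and Wendl \cite{LW}; however, their examples have planar torsion, so Theorem \ref{teo:old} makes them all equivalent under $\preccurlyeq$. The spectral order of \cite{KMVW} obstructs Stein cobordisms. For strong cobordisms, Moreno and Zhou \cite{MZ} show that finiteness of algebraic planar torsion passes to the concave end, and Karakurt's invariant \cite{K} can be used when $c^+\neq0$. To our knowledge, no two manifolds with $c^+=0$ had been shown to be inequivalent under $\preccurlyeq$.

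Our starting point is the discovery by Cavallo and Matkovi\v c \cite{CM-hat} of structures with $\widehat c\neq0$ and $c^+=0$. Their idea, which builds on \cite{LS,M}, is to obtain $\xi$ by a contact $(+1)$-surgery from an $L$-space, and thus to identify $\widehat c(\xi)$ with the class of an explicit characteristic vector on the dual plumbing. That class comes from $HF^-$, and we measure its $U$-torsion. Define $\nu(\xi)$ as the least $d\geq0$ such that $\widehat c(\xi)$ is the image of some $x\in HF^-(-Y)$ with $U^dx=0$, and put $\nu(\xi)=\infty$ if there is no such $d$. We will see that $\nu(\xi)$ is finite precisely when $c^+(\xi)=0$.

\begin{teo}\label{teo:nu}
If $(Y_-,\xi_-)\preccurlyeq(Y_+,\xi_+)$ then $\nu(\xi_-)\leq\nu(\xi_+)$. Furthermore, every positive integer is the value of $\nu$ on some contact Seifert fibred space.
\end{teo}

Latschev and Wendl \cite{LW} ask for a Heegaard Floer obstruction to Stein cobordisms between manifolds whose Ozsv\'ath-Szab\'o invariants vanish. Theorem \ref{teo:nu} gives one, valid for all strong cobordisms, when the vanishing refers to $c^+$; it says nothing about pairs with $\widehat c=0$. Its proof expresses $\nu$ in terms of the plus invariants of connected sums, which has the following consequence.

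\begin{cor}\label{cor:main}
There is a Stein fillable contact manifold $(Z,\eta)$ such that $c^+(\xi_k\#\eta)\neq0$ for every $k\geq1$, although $c^+(\xi_k)=0$. Hence, every compact proper subdomain of $(Y_k,\xi_k)$ embeds in a closed contact manifold with non-vanishing ECH invariant.
\end{cor}

\section{Connected sums and symplectic cobordisms}
We begin with the algebra. Set $\RR=\mathbb F[[U]]$ and $\TT=\RR[U^{-1}]/\RR$. We use the completed complex $CF^-$, see \cite[Section 2]{MO}, normalised so that $\widehat{CF}=CF^-/U$ and $CF^+=CF^-\otimes_\RR\TT$. The map $\widehat{CF}\to CF^+$, which takes $\widehat c$ to $c^+$, is multiplication by $U^{-1}$.

The complex $CF^-(-Y)$ is free, finitely generated and $\Z/2\Z$-graded. By the Smith normal form it is homotopy equivalent to a direct sum of complexes of two kinds:
\[\RR\langle g\rangle\ \text{ with }\partial g=0\:,\hspace{1cm}E_d=\RR\langle a_d,b_d\rangle\ \text{ with }\partial b_d=U^da_d\text{ and }d\geq1\:.\]
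After fixing such a decomposition, the generators are a basis of $\widehat{HF}(-Y)$. We call \emph{terms} of $\widehat c(\xi)$ the generators which appear in it. Since $\widehat c(\xi)$ is homogeneous mod 2, no summand contains two terms.

In $HF^+(-Y)$ the generator $a_d$ becomes zero, $g$ becomes a non-zero class divisible by every power of $U$, and $b_d$ becomes a class divisible by $U^{d-1}$ but not by $U^d$. Therefore, $c^+(\xi)=0$ if and only if all the terms have type $a$, and this happens if and only if $\nu(\xi)<\infty$. In this case $\nu(\xi)$ is the largest $d$ for which some $a_d$ is a term, or zero if $\widehat c(\xi)=0$. Similarly, the number
\[\mu(\xi)=\inf\{d\geq1\:|\:c^+(\xi)\notin U^d\cdot HF^+(-Y)\}\]
is the smallest $d$ for which some $b_d$ is a term. Up to sign and a shift, this is the invariant of \cite{K}.

\begin{prop}\label{prop:sum}
Suppose that $\mu(\eta)=m$ is finite. Then for every contact structure $\xi$ we have that $c^+(\xi\#\eta)\neq0$ if and only if $\nu(\xi)\geq m$.
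\end{prop}
\begin{proof}
The complex $CF^-$ of a connected sum is homotopy equivalent to the tensor product over $\RR$ of the complexes of the summands \cite[Section 6]{OSz-prop}. Modulo $U$ this is the K\"unneth isomorphism for $\widehat{HF}$, under which $\widehat c(\xi\#\eta)=\widehat c(\xi)\otimes\widehat c(\eta)$, see \cite{OSz-contact,HKM}. The products of a term of $\widehat c(\xi)$ with a term of $\widehat c(\eta)$ lie in distinct direct summands. Thus $c^+(\xi\#\eta)\neq0$ exactly when one of these products survives in $HF^+$. We mark the generators for $\eta$ with a prime; by assumption some $b'_m$ is a term, and no $b'_d$ with $d<m$ is.

If $\nu(\xi)=\infty$ then $\widehat c(\xi)$ has a term of type $g$ or $b$. Its product with $b'_m$ survives, because this generator does not appear in the differential of any element.

Otherwise every term of $\widehat c(\xi)$ is some $a_d$. Its product with a generator of type $g$ or $a$ is a cycle of $CF^-$ representing a torsion class, so it dies in $HF^+$. It remains to consider $a_d\otimes b'_e$. In $E_d\otimes E_e\otimes\TT$ the boundaries of the same parity are the elements
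\[\partial(f\cdot b_d\otimes b'_e)=U^df\cdot a_d\otimes b'_e+U^ef\cdot b_d\otimes a'_e\hspace{0.5cm}\text{ for }f\in\TT\:.\]
The equations $U^df=U^{-1}$ and $U^ef=0$ have a solution if and only if $e>d$. Hence, $a_d\otimes b'_e$ survives exactly when $d\geq e$, and such a pair of terms exists exactly when $\nu(\xi)\geq m$.
\end{proof}

\begin{lemma}\label{lemma:arc}
If $(Y_-,\xi_-)\preccurlyeq(Y_+,\xi_+)$ then $(Y_-\#Z,\xi_-\#\eta)\preccurlyeq(Y_+\#Z,\xi_+\#\eta)$ for every $(Z,\eta)$.
\end{lemma}
\begin{proof}
Let $(W,\omega)$ be the cobordism, and let $(B,\alpha_0)$ be a small Darboux ball. Using Darboux charts in $Y_\pm$ and the Liouville collars, we embed neighbourhoods of the two ends of $([0,1]\times B,d(e^t\alpha_0))$ in $W$, preserving the Liouville forms. We then extend the embedding over the arc $[0,1]\times\{0\}$. Its differential extends symplectically along the arc, since the stabiliser of a non-zero vector in $\text{Sp}(4,\mathbb R)$ is connected. By the relative neighbourhood theorem for isotropic submanifolds, after shrinking $B$ we get a symplectic embedding of $[0,1]\times B$ which is unchanged near the ends.

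Choose a contact form $\alpha$ on $B\#Z$ which equals $\alpha_0$ near $\partial B$. Replacing $[0,1]\times B$ with $([0,1]\times(B\#Z),d(e^t\alpha))$ gives the required cobordism.
\end{proof}

To apply Proposition \ref{prop:sum} we need structures with prescribed $\mu$, and for this we recall some facts about plumbings. Let $\Gamma$ be a forest with negative weights and non-degenerate intersection form, and let $P_\Gamma$ be the corresponding plumbing of spheres. For a characteristic vector $V\in\Char(\Gamma)$ we write $[V]\in HF^-(\partial P_\Gamma)$ for the image of $1\in HF^-(S^3)$ under the cobordism map with Chern class $V$. If $v$ is a vertex, $2t=V(v)+v\cdot v$ and $V'=V+2\PD(v)$, then
\begin{equation}\label{eq:adj}
[V]=U^t[V']\ \text{ when }t\geq0\:,\hspace{1cm}[V']=U^{-t}[V]\ \text{ when }t\leq0\:,
\end{equation}
see \cite{OSz-plumb}. Definiteness is not needed here, since the cobordism factors through the disc bundle over $v$. We call a function $\phi:\Char(\Gamma)\to\TT$ \emph{admissible} if it has finite support and its values satisfy the relations \eqref{eq:adj}. A vertex is \emph{bad} if its valence exceeds the absolute value of its weight. The duality pairing of $HF^+(-Y)$ with $HF^-(Y)$ is denoted by $\langle\cdot,\cdot\rangle$; it is $\RR$-bilinear with values in $\TT$.

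\begin{teo}[Ozsv\'ath-Szab\'o \cite{OSz-plumb}, Plamenevskaya \cite{P}]\label{teo:OSz}
Let $\Gamma$ be negative-definite with at most one bad vertex. Then sending $y$ to the function $V\mapsto\langle y,[V]\rangle$ is an isomorphism from $HF^+(-\partial P_\Gamma)$ onto the module of admissible functions. If no vertex is bad then $\partial P_\Gamma$ is an $L$-space, and the classes $[V]$ generate $HF^-(\partial P_\Gamma)$. Furthermore, if $\eta$ is induced by a Stein structure on $P_\Gamma$ with Chern class $C$, then $c^+(\eta)$ corresponds to the function equal to $U^{-1}$ at $C$ and to zero elsewhere.
\end{teo}

For any $\Gamma$, definite or not, fix $C\in\Char(\Gamma)$. Following N\'emethi \cite{N}, for $z\in H_2(P_\Gamma;\Z)$ we set
\[C_z=C+2\PD(z)\hspace{0.5cm}\text{ and }\hspace{0.5cm}\chi(z)=-\tfrac12\big(C(z)+z\cdot z\big)\:.\]
Two points of the lattice are \emph{adjacent} if they differ by a vertex; paths and components refer to this relation. Equation \eqref{eq:adj} says that $[C_{z'}]=U^{\chi(z')-\chi(z)}[C_z]$ whenever $z$ and $z'$ are adjacent and $\chi(z')\geq\chi(z)$. This has two consequences for an integer $m\geq1$.
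\begin{itemize}
\item[(A)] If $\chi\leq m$ along a path from $0$ to $z$, then $U^m[C]=U^{m-\chi(z)}[C_z]$. The same identity holds for the values of an admissible function.
\item[(B)] Suppose that the component $\Omega$ of $0$ in $\{\chi<m\}$ is finite, and that $\chi\geq0$ on $\Omega$. Put $\phi(C_z)=U^{\chi(z)-m}$ for $z\in\Omega$, and $\phi=0$ on all other vectors. Then $\phi$ is admissible, $U^m\phi=0$ and $U^{m-1}\phi(C)=U^{-1}$.
\end{itemize}
For (B), observe that a point adjacent to $\Omega$ but outside it has $\chi\geq m$, so the formula for $\phi$ gives zero there as well.

Karakurt \cite{K} produced fillable structures with arbitrarily large finite $\mu$. We include a short construction of the ones we need.

\begin{lemma}\label{lemma:test}
For every $m\geq1$ there is a Stein fillable $(Z_m,\eta_m)$ with $\mu(\eta_m)=m$.
\end{lemma}
\begin{proof}
Let $\Gamma$ have a central vertex $v_0$ of weight $-2m-2$, joined to $4m+2$ leaves $v_i$ of weight $-2$. This graph is negative-definite and only $v_0$ is bad. Realising the vertices as Legendrian unknots, we get a Stein structure whose Chern class $C$ is $2$ on $v_0$ and zero on the leaves. Let $(Z_m,\eta_m)$ be its boundary. For $z=jv_0+\sum z_iv_i$ we have
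\[\chi(z)=(m+1)j^2-j+\sum_iz_i(z_i-j)\:.\]
Thus $\chi\geq m$ when $j=\pm1$, while $\chi=\sum z_i^2$ when $j=0$. Hence (B) applies, and $0$ is the only point of $\Omega$ where $\chi$ vanishes. By Theorem \ref{teo:OSz} the function $U^{m-1}\phi$ corresponds to $c^+(\eta_m)$, so $\mu(\eta_m)\geq m$.

Now start from $0$ and add $v_0$, then the leaves one at a time, and then $v_0$ again. Along this path $\chi$ takes the values $0,m,\dots,m,0$. By (A), for every admissible $\psi$ the function $U^m\psi$ has the same value at the two ends of the path. The function of $c^+(\eta_m)$ does not, so $\mu(\eta_m)=m$.
\end{proof}

\section{Zero-twisting structures on negative-definite Seifert fibred spaces}
We use the surgery presentations of Lisca and Stipsicz \cite{LS}, with any number of legs as in \cite{CM-half}. In this section $N_1,\dots,N_n\geq2$ are arbitrary integers with $n\geq2$ and $\sum\frac1{N_i}<1$, and we choose integers $0\leq q_i\leq N_i-1$. Take $n+2$ Legendrian push-offs of the unknot with $\tb=-1$, oriented in parallel, and perform contact $(+1)$-surgery on two of them. Stabilise the $i$-th of the others $N_i-1$ times, negatively in exactly $q_i$ cases, and perform contact $(-1)$-surgery on it. The result is a contact structure $\xi$ on
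\[M=M\left(-1;\tfrac1{N_1},\dots,\tfrac1{N_n}\right)\:.\]
Omitting one of the two $(+1)$-surgeries gives a structure $\xi'$ on $M'=M(0;\frac1{N_1},\dots,\frac1{N_n})$. It is Stein fillable, as it is obtained by Legendrian surgery on the tight $S^1\times S^2$.

Define $\tau:\Z\to\Z$ by $\tau(0)=0$ and
\begin{equation}\label{eq:tau}
\tau(j)-\tau(j-1)=\sum_{i=1}^n\left\lfloor\frac{j+q_i}{N_i}\right\rfloor-j\:.
\end{equation}
Then $\tau(-1)=0$, and $\tau(j)\to-\infty$ as $|j|\to\infty$. Let $j_-<0<j_+$ be the integers closest to $0$, on either side, at which $\tau$ is negative. We set
\[h_+=\max_{0\leq j<j_+}\tau(j)\:,\hspace{1cm}h_-=\max_{j_-<j\leq0}\tau(j)\:,\hspace{1cm}h=\min\{h_+,h_-\}\:.\]

\begin{prop}\label{prop:height}
If $h\geq1$ then $\nu(\xi)=h$; in particular, $\widehat c(\xi)\neq0$ and $c^+(\xi)=0$.
\end{prop}

The proof follows the strategy of \cite[Proposition 2.2]{CM-hat}, which treats three legs and the group $\widehat{HF}$. Characteristic vectors on indefinite star-shaped graphs are studied in general in \cite{CM}; since we need exact orders of torsion, we argue directly from the surgery triangle.

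The manifold $-M'$ bounds the plumbing on the star-shaped graph $G'$ whose centre $v_0$ has weight $-n$, and whose $i$-th leg is a chain $v_{i,1},\dots,v_{i,N_i-1}$ of vertices of weight $-2$, with $v_{i,1}$ next to the centre. This graph is negative-definite and has no bad vertex. Raising the central weight to $1-n$ gives an indefinite graph $G$ for $-M$. Let $\varepsilon$ be the vector equal to $1$ on $v_0$ and to zero elsewhere. We define $C'\in\Char(G')$ and $C\in\Char(G)$ by
\[C'(v_0)=-n\:,\hspace{0.8cm}C'(v_{i,s})=\begin{cases}2&\text{if }s=q_i+1\\0&\text{otherwise}\end{cases}\hspace{0.8cm}\text{and}\hspace{0.8cm}C=C'+\varepsilon\:.\]
In the terminology of \cite{CM-hat}, the vector $C$ is the magic $C$ of $\xi$.

\begin{lemma}\label{lemma:spinc}
The vector $C'$ restricts to $\s_{\xi'}$ on the boundary. The cobordism of the contact $(+1)$-surgery from $M'$ to $M$, with its orientation reversed, is a $2$-handle attached to $\partial P_{G'}$ along a meridian of $v_0$ with framing $-1$.
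\end{lemma}
\begin{proof}
By \cite{DGS}, $\s_{\xi'}$ extends over the trace of the surgery presentation of $\xi'$ with Chern class given by the rotation numbers $0$ and $N_i-1-2q_i$. The components have framings $0$ and $-N_i-1$, and they differ from an unlink by a negative full twist. We undo this twist by blowing up a $(+1)$-framed unknot $O$, and give the Chern class the value $-1$ on the new sphere. The components become meridians of $O$ with framings $1$ and $-N_i$, on which the class takes the values $-1$ and $N_i-2-2q_i$.

Blowing down the first meridian leaves a plumbing $P$ with centre of weight $0$ and leaves of weight $-N_i$. The class is now zero on the centre and $N_i-2-2q_i$ on the leaves. The same moves turn the remaining $(+1)$-surgery curve into a regular fibre, with framing $+1$ relative to the fibration. This proves the second claim.

Let $S$ and $F$ be the classes of a section and of a fibre of $S^2\times S^2$, and take two disjoint sections and $n$ fibres. Blow up the point where the $i$-th fibre meets the second section. Then blow up $N_i-1$ more times the point where this fibre meets the latest exceptional sphere, and call the exceptional classes $e_{i,1},\dots,e_{i,N_i}$. The resulting manifold is $P\cup P_{G'}$, compare \cite[Lemma 3.2]{LSexist}. The spheres of $P$ represent $S$ and $F-\sum_se_{i,s}$, while
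\[v_0=S-\sum_ie_{i,1}\hspace{0.5cm}\text{ and }\hspace{0.5cm}v_{i,s}=e_{i,s}-e_{i,s+1}\:.\]
Consider the characteristic class which vanishes on $S$ and $F$, and which on $e_{i,s}$ is $1$ for $s\leq q_i+1$ and $-1$ for $s>q_i+1$. It restricts to the class found above on $P$, and to $C'$ on $P_{G'}$. Both plumbings are simply connected, so their $\Spin^c$-structures are determined by the Chern classes and the first claim follows.
\end{proof}

\begin{lemma}\label{lemma:tau}
Let $\chi$ be the function associated to $C\in\Char(G)$. On the points with central coordinate $j$, the function $\chi$ has finite sublevel sets and minimum $\tau(j)$. Furthermore, there is a path from $0$ to a point realising this minimum, along which $\chi$ only takes the values $\tau(j')$ with $j'$ between $0$ and $j$.
\end{lemma}
\begin{proof}
Write $z=jv_0+\sum z_{i,s}v_{i,s}$, and put $z_{i,0}=j$ and $z_{i,N_i}=0$. For $1\leq s\leq N_i$ let $y_{i,s}=z_{i,s-1}-z_{i,s}+1$ if $s\leq q_i+1$, and $y_{i,s}=z_{i,s-1}-z_{i,s}$ otherwise. These are arbitrary integers subject to $\sum_sy_{i,s}=j+q_i+1$, and expanding the intersection form gives
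\[2\chi(z)=\sum_{i,s}y_{i,s}^2-\sum_i(q_i+1)-j^2-(n+1)j\:.\]
For fixed $j$ the sublevel sets are then finite, and $z$ is a minimiser exactly when, for every $i$, the numbers $y_{i,s}$ differ by at most one. In particular $z=0$ is a minimiser. Passing from $j-1$ to $j$ changes the minimum of $\sum_sy_{i,s}^2$ by $2\lfloor(j+q_i)/N_i\rfloor+1$, which yields \eqref{eq:tau}.

Adding $v_{i,s}$ moves a unit from $y_{i,s}$ to $y_{i,s+1}$. Hence, any two minimisers with the same $j$ are joined by a path of minimisers, made of transpositions of consecutive entries. Adding $v_0$ raises $j$ and every $y_{i,1}$ by one. If we start from a minimiser in which each $y_{i,1}$ is the smallest entry of its leg, this gives a minimiser for $j+1$. Concatenating these moves produces the path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
Let $L$ be the connected sum of lens spaces obtained by deleting $v_0$. There is an exact triangle \cite{OSz-prop,MO}
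\[HF^-(L)\overset{A}{\longrightarrow}HF^-(-M')\overset{B}{\longrightarrow}HF^-(-M)\longrightarrow HF^-(L)\]
whose maps are sums over all the $\Spin^c$-structures on the 2-handle cobordisms. The cobordism of $B$ is the one in Lemma \ref{lemma:spinc}, and its union with $P_{G'}$ is $P_G\#\overline{\mathbb CP}{}^2$. The composition law and the blow-up formula \cite{OSz-four} give
\begin{equation}\label{eq:AB}
A[V]=\sum_{c\equiv n\ (\text{mod }2)}[(c,V)]\hspace{0.5cm}\text{ and }\hspace{0.5cm}B[V]=\sum_{p\text{ odd}}U^{\frac{p^2-1}8}[V+p\varepsilon]\:,
\end{equation}
where $(c,V)$ extends $V$ with the value $c$ on $v_0$. By \eqref{eq:adj} we have $[C'-\varepsilon]=U[C'-\varepsilon-2\PD(v_0)]$ on $G$. Therefore, the class $x=B[C']$ satisfies
\begin{equation}\label{eq:x}
x\in[C]+U\cdot HF^-(-M)\:.
\end{equation}

We first construct a functional which detects $x$. The function $\tau$ reaches a value at least $h$ on each side of $0$ before it becomes negative. Thus Lemma \ref{lemma:tau} shows that (B) applies to $C$ with $m=h$. Let $\phi$ be the resulting function on $\Char(G)$, and define
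\[\phi'(V)=\sum_{p\text{ odd}}U^{\frac{p^2-1}8}\phi(V+p\varepsilon)\hspace{0.5cm}\text{ for }V\in\Char(G')\:.\]
Since $U^h\phi=0$, only finitely many $p$ contribute; hence $\phi'$ has finite support and $U^h\phi'=0$.

We claim that $\phi'$ is admissible. The relations at the vertices of the legs hold term by term. At $v_0$, let $V$, $V'$ and $t$ be as in \eqref{eq:adj} for the graph $G'$. Then $V+(p-2)\varepsilon$ and $V'+p\varepsilon$ are related as in \eqref{eq:adj} for the graph $G$, with $t+\frac{p-1}2$ in place of $t$. The exponents attached to them in $\phi'(V)$ and $\phi'(V')$ differ by $\frac{p^2-1}8-\frac{(p-2)^2-1}8=\frac{p-1}2$. So these two terms satisfy the relation with exponent $t$, and the claim follows by summing over $p$.

By Theorem \ref{teo:OSz} there is an $\RR$-linear map $\Phi':HF^-(-M')\to\TT$ such that $\Phi'[V]=\phi'(V)$ and $U^h\Phi'=0$. The computation leading to \eqref{eq:x} only used \eqref{eq:adj}, so it also gives
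\begin{equation}\label{eq:detect}
U^{h-1}\Phi'[C']=U^{h-1}\phi(C)\neq0\:.
\end{equation}
Moreover, for a vector $V$ on the legs we have
\[\Phi'(A[V])=\sum_{c,p}U^{\frac{p^2-1}8}\phi\big((c+p,V)\big)=0\:,\]
because the free involution $(c,p)\mapsto(c+2p,-p)$ pairs equal terms. The classes $[V]$ generate $HF^-(L)$; hence, $\Phi'$ descends to the image of $B$. This image is a direct summand of $HF^-(-M)$, as the quotient embeds in the free module $HF^-(L)$. We obtain a map $\Phi:HF^-(-M)\to\TT$ with $U^h\Phi=0$ and $U^{h-1}\Phi(x)\neq0$.

We can now identify the contact invariant. By \eqref{eq:detect} the class $[C']$ is not divisible by $U$, so it has non-zero image in $\widehat{HF}(-M')$. By Lemma \ref{lemma:spinc} this image lies in $\widehat{HF}(-M',\s_{\xi'})\simeq\mathbb F$. Since $\xi'$ is Stein fillable, $\widehat c(\xi')$ is non-zero and therefore equal to it. The map induced by contact $(+1)$-surgery takes $\widehat c(\xi')$ to $\widehat c(\xi)$, see \cite{OSz-contact,LS-I}. It follows that the classes of $HF^-(-M)$ with image $\widehat c(\xi)$ are exactly those of the form $x+Uw$.

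For each of them $\Phi(U^{h-1}(x+Uw))=U^{h-1}\Phi(x)\neq0$, so $\nu(\xi)\geq h$. Conversely, choose the sign for which $h_\pm=h$, and apply Lemma \ref{lemma:tau} with $j=j_\pm$. We get a path from $0$ to a point $z$ with $\chi(z)<0$, along which $\chi\leq h$. By (A) the class $[C]+U^{-\chi(z)}[C_z]$ is killed by $U^h$, and by \eqref{eq:x} its image is $\widehat c(\xi)$. Hence $\nu(\xi)\leq h$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{teo:main} and \ref{teo:nu} and Corollary \ref{cor:main}]
Suppose that $(Y_-,\xi_-)\preccurlyeq(Y_+,\xi_+)$ and $\nu(\xi_-)\geq m\geq1$. Then $c^+(\xi_-\#\eta_m)\neq0$ by Proposition \ref{prop:sum} and Lemma \ref{lemma:test}. Lemma \ref{lemma:arc} and Theorem \ref{teo:old} give $c^+(\xi_+\#\eta_m)\neq0$, and so $\nu(\xi_+)\geq m$ by Proposition \ref{prop:sum} again. This proves that $\nu$ is monotone.

To realise a given $d\geq1$, write $d=\binom r2+t$ with $r\geq2$ and $0\leq t<r$. Take $2r+2$ legs with the same $N_i=N$, where $N$ is very large compared with $r$. We choose $q_i=N-1$ on $r$ legs, $q_i=0$ on $r+1$ legs, and $q_i=N-(r+1-t)$ on the last one. For $0<j<N$ the right-hand side of \eqref{eq:tau} is $r-j$ when $j<r+1-t$, and $r+1-j$ otherwise. Thus $\tau$ is non-decreasing up to $\tau(r+1)=d$, and then decreases until it is negative; so $h_+=d$. For $-\frac N2<j<0$ the right-hand side is $-(r+1)-j$, which gives $h_-=\binom{r+1}2>d$. By Proposition \ref{prop:height} we have $\nu=d$, and Theorem \ref{teo:nu} is proved.

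Now let $N_i$ be the sequence in the introduction. By induction $\sum_{i\leq n}\frac1{N_i}=1-\frac1{N_1\cdots N_n}$, so $M$ is the canonically oriented Brieskorn sphere $\Sigma(N_1,\dots,N_n)$. We define $\xi_k$ by taking $n=2k+2$, with $q_i=0$ for odd $i$ and $q_i=N_i-1$ for even $i$. Its function $\tau_k$ satisfies $\tau_k(1)=\tau_k(-2)=k$. Proposition \ref{prop:height} then gives $1\leq k\leq\nu(\xi_k)<\infty$; hence, $\xi_k$ is tight and $c^+(\xi_k)=0$. Overtwisted structures have $\nu=0$, so Property (1) follows from Theorem \ref{teo:nu}. Property (2) holds because $\xi_{k+1}$ is obtained from $\xi_k$ by Legendrian surgery on two more knots.

The two new legs add $\lfloor j/N_{2k+3}\rfloor+\lceil j/N_{2k+4}\rceil$ to the right-hand side of \eqref{eq:tau}. This number is positive for $j\geq1$ and negative for $j\leq-1$, so $\tau_{k+1}(j)>\tau_k(j)$ for every $j\neq-1,0$. The interval $(j_-,j_+)$ can then only grow. The maxima $h_\pm$ of $\tau_k$ are positive, so they are attained away from $-1$ and $0$, and both increase strictly. Therefore $\nu(\xi_{k+1})>\nu(\xi_k)$, and Theorem \ref{teo:nu} yields Property (3).

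For the corollary we take $(Z,\eta)=(Z_1,\eta_1)$ and apply Proposition \ref{prop:sum}. A compact proper subdomain of $Y_k$ misses a Darboux ball, where the connected sum can be performed.
\end{proof}

Note that the structures of \cite[Theorem 1.2]{CM-hat} have $1\leq\nu<\infty$ by definition. Theorem \ref{teo:nu} thus shows that they are not cobordant to overtwisted manifolds either, so that Property (1) already occurs on small Seifert fibred spaces such as $\Sigma(8,13,105)$. We do not know whether every contact 3-manifold with $\widehat c=0$ admits a strong symplectic cobordism to an overtwisted one.

\begin{thebibliography}{99}
\bibitem{CM} A. Cavallo and I. Matkovi\v c, \emph{Heegaard Floer homology and maximal twisting numbers}, arXiv:2604.28162.
\bibitem{CM-hat} A. Cavallo and I. Matkovi\v c, \emph{The hat and plus version of the Heegaard Floer contact invariant are not equivalent}, arXiv:2604.28170.
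\bibitem{CM-half} A. Cavallo and I. Matkovi\v c, \emph{Stein fillable contact structures with half Giroux torsion}, arXiv:2610.24922.
\bibitem{CGH} V. Colin, P. Ghiggini and K. Honda, \emph{The equivalence of Heegaard Floer homology and embedded contact homology III: from hat to plus}, Publ. Math. Inst. Hautes \'Etudes Sci. (2024).
\bibitem{DGS} F. Ding, H. Geiges and A. Stipsicz, \emph{Surgery diagrams for contact 3-manifolds}, Turkish J. Math. \textbf{28} (2004).
\bibitem{E} M. Echeverria, \emph{Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, Algebr. Geom. Topol. \textbf{20} (2020).
\bibitem{EH} J. Etnyre and K. Honda, \emph{On symplectic cobordisms}, Math. Ann. \textbf{323} (2002).
\bibitem{Gay} D. Gay, \emph{Four-dimensional symplectic cobordisms containing three-handles}, Geom. Topol. \textbf{10} (2006).
\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{On the contact class in Heegaard Floer homology}, J. Differential Geom. \textbf{83} (2009).
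\bibitem{K} \c C. Karakurt, \emph{Contact structures on plumbed 3-manifolds}, Kyoto J. Math. \textbf{54} (2014).
\bibitem{KMVW} \c C. Kutluhan, G. Mati\'c, J. Van Horn-Morris and A. Wand, \emph{Filtering the Heegaard Floer contact invariant}, Geom. Topol. \textbf{27} (2023).
\bibitem{LW} J. Latschev and C. Wendl, \emph{Algebraic torsion in contact manifolds}, with an appendix by M. Hutchings, Geom. Funct. Anal. \textbf{21} (2011).
\bibitem{LS-I} P. Lisca and A. Stipsicz, \emph{Ozsv\'ath-Szab\'o invariants and tight contact three-manifolds, I}, Geom. Topol. \textbf{8} (2004).
\bibitem{LS} P. Lisca and A. Stipsicz, \emph{Ozsv\'ath-Szab\'o invariants and tight contact 3-manifolds, III}, J. Symplectic Geom. \textbf{5} (2007).
\bibitem{LSexist} P. Lisca and A. Stipsicz, \emph{On the existence of tight contact structures on Seifert fibered 3-manifolds}, Duke Math. J. \textbf{148} (2009).
\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.
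\bibitem{M} I. Matkovi\v c, \emph{Classification of tight contact structures on small Seifert fibered $L$-spaces}, Algebr. Geom. Topol. \textbf{18} (2018).
\bibitem{MZ} A. Moreno and Z. Zhou, \emph{RSFT functors for strong cobordisms and applications}, preprint (2023).
\bibitem{N} A. N\'emethi, \emph{On the Ozsv\'ath-Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005).
\bibitem{OSz-plumb} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003).
\bibitem{OSz-prop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).
\bibitem{OSz-contact} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005).
\bibitem{OSz-four} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).
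\bibitem{P} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004).
\bibitem{T} C. Taubes, \emph{Embedded contact homology and Seiberg-Witten Floer cohomology I--V}, Geom. Topol. \textbf{14} (2010).
\bibitem{W} C. Wendl, \emph{Non-exact symplectic cobordisms between contact 3-manifolds}, J. Differential Geom. \textbf{95} (2013).
\end{thebibliography}
\end{document}
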